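\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\dP}{\mathsf{dP}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Exceptional collections from primitive relations]{Exceptional collections on arithmetic toric varieties from primitive relations}
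\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballard, Duncan and McFaddin found full exceptional collections of sheaves on five families of toric varieties over non-closed fields. We give a short proof of their theorem, and of the Galois descent theorem behind it. Most of the collections come from one rule: take the line bundles whose degree on each primitive relation lies in a prescribed interval. The proof treats all 124 toric Fano 4-folds and works in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Over a non-closed field, a full exceptional collection decomposes the derived category of a variety into derived categories of division algebras. For a toric variety, finding one is largely a problem of symmetry. The collection is built on the split form, and the Galois group, which acts through automorphisms of the fan, has to permute it.

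Ballard, Duncan and McFaddin asked whether every smooth projective toric variety has a full exceptional collection of sheaves, and answered this for five families \cite[Theorem 1.2]{BDM}. We reprove their theorem in a stronger form.

\begin{thm}\label{thm:main}
Let $k$ be any field. Every $k$-form of the following smooth projective split toric varieties has a full exceptional collection of sheaves:
\begin{itemize}
\item surfaces (Proposition~\ref{prop:surface}),
\item Fano 3-folds (Proposition~\ref{prop:3fold}),
\item all 124 Fano 4-folds (Propositions~\ref{prop:103} and~\ref{prop:21}),
\item centrally symmetric Fano varieties (Corollary~\ref{cor:cs}), and
\item the varieties of the Weyl fans of type $A$ (Proposition~\ref{prop:An}).
\end{itemize}
The collections consist of vector bundles, except on ten of the 4-folds. They are strong in the second, fourth and fifth families, and on 104 of the 4-folds.
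\end{thm}

The original statement covers 43 of the 4-folds, and assumes characteristic zero in the last family. Its proof draws on a different body of work for each family: the Manin--Iskovskikh classification of minimal surfaces, Uehara's study of the toric Frobenius \cite{Ue}, Prabhu-Naik's computer calculations \cite{PN}, a sequence of flips analyzed by variation of GIT \cite{BDM2}, and Castravet and Tevelev's theorem on Losev--Manin spaces \cite{CT}. None of these results is used here.

Instead, we attach to a fan the set of line bundles
\[
\{\cL \mid 0\le \deg_P\cL<|P| \text{ for every primitive collection } P\},
\]
or its variant with the intervals centered at zero. This set is stable under the automorphisms of the fan by definition. One combinatorial condition makes it a strong exceptional collection, and Koszul complexes show that it is full in the cases at hand. This accounts for all Fano 3-folds, 104 Fano 4-folds, all centrally symmetric Fano varieties, and the minimal surfaces. The other 4-folds need one flip or blow-up, and the Weyl fans need a convexity argument. Our outside inputs are standard facts on toric varieties and derived categories, Orlov's blow-up formula, and the classifications of the Fano varieties in question.

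We also give a short proof of the descent theorem \cite[Theorem 1.3]{BDM}, with both directions handled at once.

\begin{thm}\label{thm:descent}
Let $X$ be a $k$-scheme and $L/k$ a finite Galois extension with group $G$. An exceptional collection on $X$ gives a $G$-stable exceptional collection on $X_L$, and conversely. Both constructions preserve each of the following properties: being full, being strong, consisting of sheaves, consisting of vector bundles.
\end{thm}

Several ideas below come from earlier work. Forbidden sets and reduction by Koszul complexes are used by Borisov and Hua \cite{BH}, and the intervals are modeled on the windows of \cite{HL,BFK}. Strong collections on fibrations and in Picard rank three were constructed in \cite{CDM,LM,Ha}. Our step for blowing up a surface is the augmentation of Hille and Perling \cite{HP}, and vector bundles on arithmetic toric surfaces were obtained by Xie \cite{Xie}. On the generalized del Pezzo varieties we recover, up to duality, the collection of \cite{CT,BDM2}, with a much shorter proof.

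For the Weyl fans, the collection is the one found by Sanchez \cite{Sa} in characteristic zero. Our proof of fullness condenses his, which builds on Derksen and Fink \cite{DF}. His proof of exceptionality constructs deformation retractions from polymatroid flows; we replace it by the observation that the relevant sets are star-shaped.

Antieau and Elmanto \cite{AE} have reproved descent using stacks of semiorthogonal decompositions. Recently Wuebben \cite{Wu} used mirror symmetry to construct symmetric full exceptional collections on all smooth complex toric Fano varieties, which descend to forms in characteristic zero. That theorem produces objects of the derived category, while Theorem~\ref{thm:main} requires sheaves over any field.

\subsection*{Organization}
Section~\ref{sec:descent} proves Theorem~\ref{thm:descent}. Section~\ref{sec:toric} introduces the collections defined by primitive relations and passes from split varieties to their forms. Section~\ref{sec:examples} goes through the five families.

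\subsection*{Notation}
We write $\Db(X)$ for the bounded derived category of coherent sheaves and $\langle\sE\rangle$ for the thick subcategory generated by $\sE$. Toric varieties are smooth and projective. The toric del Pezzo surface of degree $d=6,7$ is $\dP_d$.

\section{Exceptional collections and Galois descent}\label{sec:descent}

\subsection{Exceptional collections}
An object $E$ is \emph{exceptional} if $\End(E)$ is a division algebra and $\Ext^n(E,E)=0$ for $n\ne0$. A sequence $\sE=(E_1,\dots,E_s)$ of such objects is an \emph{exceptional collection} if $\Ext^*(E_i,E_j)=0$ for $i>j$. It is \emph{strong} if $\Ext^n(E_i,E_j)=0$ for all $i,j$ and $n\neq0$, and \emph{full} if $\langle\sE\rangle=\Db(X)$. It is \emph{$G$-stable} if $G$ permutes the isomorphism classes of its members.

On a smooth projective variety $\langle\sE\rangle$ is admissible, so $\sE$ is full as soon as its right orthogonal is zero. In particular, it is full if $\langle\sE\rangle$ contains all positive powers of an ample line bundle.

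Call an object $B$ \emph{semisimple} if $\End(B)$ is a semisimple ring and $\Ext^n(B,B)=0$ for $n\ne0$. Idempotents split in $\Db(X)$ \cite{BaS}. By the Artin--Wedderburn theorem, $B$ is therefore semisimple exactly when it is a finite direct sum of exceptional objects, any two of which are isomorphic or mutually orthogonal. We call these its \emph{constituents}. Every direct summand of $B$ is a sum of constituents.

\subsection{Galois descent}
Let $\pi\colon X_L\to X$ be the projection. The functors $\pi^*$ and $\pi_*$ are exact and adjoint, and $L\otimes_kL\simeq\prod_GL$. Hence
\begin{equation}\label{eq:pi}
\begin{gathered}
\pi_*\pi^*A\simeq A\otimes_kL,\qquad \pi^*\pi_*B\simeq\bigoplus_{g\in G}g^*B,\\
\Ext^n(\pi^*A,\pi^*A')\simeq\Ext^n(A,A')\otimes_kL .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:ss}
An object $A$ of $\Db(X)$ is semisimple if and only if $\pi^*A$ is.
\end{lem}

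\begin{proof}
Put $R=\End(A)$. A module $V$ over $R$ or over $R\otimes_kL$ is a summand of $V\otimes_kL$, and both induction and restriction preserve projectives. So all $R$-modules are projective if and only if all $R\otimes_kL$-modules are. Now use \eqref{eq:pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Let $\sE$ be a $G$-stable exceptional collection on $X_L$. For $E\in\sE$, let $h(E)$ be the sum over $g\in G$ of the position of $g^*E$ in $\sE$. If $E\ne E'$ and $\Ext^*(E,E')\neq0$, then $g^*E$ precedes $g^*E'$ for every $g$, so $h(E)<h(E')$. Thus the members of an orbit are mutually orthogonal, and $\sE$ remains exceptional when its orbits $\sE_1,\dots,\sE_s$ are listed by nondecreasing $h$.

Choose $E_i\in\sE_i$. By \eqref{eq:pi} and Lemma~\ref{lem:ss}, $\pi_*E_i$ is semisimple. Let $F_i$ be a constituent. Then $\pi^*F_i$ is a nonzero summand of $\bigoplus_g g^*E_i$ and is isomorphic to all its conjugates. Therefore
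\begin{equation}\label{eq:const}
\sE_i\text{ is the set of constituents of }\pi^*F_i .
\end{equation}
Conversely, given an exceptional collection $(F_1,\dots,F_s)$ on $X$, Lemma~\ref{lem:ss} lets us define $G$-stable sets $\sE_i$ by \eqref{eq:const}.

In either direction, \eqref{eq:pi} shows that $\Ext^n(F_i,F_j)=0$ if and only if $\Ext^n(E,E')=0$ for all $E\in\sE_i$ and $E'\in\sE_j$. So one collection is exceptional, or strong, exactly when the other is. If the $\pi^*F_i$ generate $\Db(X_L)$, then any $A$ on $X$ is a summand of $\pi_*\pi^*A$, which lies in $\langle\pi_*\pi^*F_i\rangle_i=\langle F_i\rangle_i$. If the $F_i$ generate $\Db(X)$, then any $B$ on $X_L$ is a summand of $\pi^*\pi_*B\in\langle\pi^*F_i\rangle_i$. Finally, sheaves and vector bundles are preserved by $\pi^*$, by $\pi_*$, and by taking summands.
\end{proof}

\section{Toric varieties and their forms}\label{sec:toric}

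\subsection{The split case}
Let $X$ be a split toric variety over $k$, with character lattice $M$ and fan $\Sigma$. We identify a ray with its primitive generator $x$, and write $D_x$ for its divisor. A collection of line bundles is \emph{symmetric} if it is $\Aut(\Sigma)$-stable.

A \emph{primitive collection} is a minimal set $P$ of rays not lying in a common cone. Its \emph{primitive relation} is
\[
\sum_{x\in P}x=\sum_{y\in f(P)}c_y\,y,\qquad c_y\in\Z_{>0},
\]
where the \emph{focus} $f(P)$ is the set of rays of the smallest cone containing the left side. The focus is disjoint from $P$ \cite{Ba91}. The relation defines a homomorphism
\[
\deg_P\colon\Pic(X)\to\Z,\qquad \sum a_xD_x\longmapsto\sum_{x\in P}a_x-\sum_{y\in f(P)}c_ya_y .
\]
A line bundle is nef if and only if all these degrees are nonnegative \cite{Ba91}.

\begin{defn}
The \emph{standard window} $\sE(X)$ is the set of $\cL\in\Pic(X)$ with $0\le\deg_P\cL<|P|$ for all $P$. The \emph{centered window} is defined by $-|P|/2<\deg_P\cL\le|P|/2$ for all $P$.
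\end{defn}

Both windows are symmetric, since $\Aut(\Sigma)$ permutes the primitive relations.

For a set $I$ of rays, let $\Sigma_I$ be the simplicial complex of subsets of $I$ that span cones. Over any field, the \v Cech complex gives \cite[Theorem 9.1.3]{CLS}
\begin{equation}\label{eq:coh}
H^i(X,\cL)=\bigoplus_{\O(\sum a_xD_x)\simeq\cL}\widetilde H^{i-1}\bigl(\Sigma_{\{x\,\mid\,a_x<0\}},k\bigr).
\end{equation}
Call a nonempty set $I$ \emph{forbidden} if $\widetilde H^*(\Sigma_I,k)\ne0$. A forbidden set is a union of primitive collections: if $x\in I$ lies in no primitive collection contained in $I$, then $\Sigma_I$ is a cone with apex $x$. By Alexander duality, the complement of a forbidden set is empty or forbidden. Consider the condition
\begin{equation}\tag{$*$}
\text{every forbidden set $I$ contains a primitive collection $P$ with $f(P)\cap I=\varnothing$.}
\end{equation}

\begin{lem}\label{lem:vanish}
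If $(*)$ holds, both windows are strong exceptional collections. The standard window may be ordered so that $\O$ comes first.
\end{lem}

\begin{proof}
Let $\cL,\cL'$ lie in the same window, and let $D=\sum a_xD_x$ represent $\cL'\otimes\cL^{-1}$. Then $\deg_PD>-|P|$ for all $P$. If $\{x\mid a_x<0\}$ were forbidden, the collection $P$ provided by $(*)$ would have $\deg_PD\le-|P|$. So $\Ext^{>0}(\cL,\cL')=0$ by \eqref{eq:coh}. Ordering by degree with respect to an ample class gives an exceptional sequence, which is finite because $K_0(X)$ has finite rank. The members of $\sE(X)$ are nef, hence effective, so $\O$ has the least degree.
\end{proof}

We call $X$ \emph{good} if it satisfies $(*)$ and $\sE(X)$ is full.

To prove fullness we use the Koszul complex $\mathcal K$ of effective divisors $D_1,\dots,D_r$. Its terms are the $\O(D_T)$, where $D_T=\sum_{i\in T}D_i$ and $T\subseteq\{1,\dots,r\}$. It is exact if the divisors have no common point, as for the divisors of a primitive collection. In that case any $\cL$ is generated by the $\cL(D_T)$ with $T\ne\varnothing$, and also by the $\cL(-D_T)$ with $T\neq\varnothing$.

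\begin{lem}\label{lem:koszul}
Let $\delta\colon\Pic(X)\to\Z$ be a homomorphism with $\delta(D_i)=1$ for all $i$, and let $\Lambda\subseteq\Pic(X)$ be stable under twisting by $\O(\pm D_i)$. Let $\sT$ be a thick subcategory containing $\mathcal K\otimes\cL$ for all $\cL\in\Lambda$. If $\sT$ contains the members of $\Lambda$ with $\delta$ in some set of $r$ consecutive integers, then it contains $\Lambda$.
\end{lem}

\begin{proof}
On the terms of $\mathcal K\otimes\cL$, $\delta$ takes $r+1$ consecutive values, and each extreme value occurs once. Induct upward and downward.
\end{proof}

\subsection{Twisted forms}
For line bundles, the next lemma replaces the Galois cohomology of \cite{Du} used in \cite{BDM}.

\begin{lem}\label{lem:pic}
Every automorphism $g$ of the scheme $X$, not necessarily $k$-linear, acts on $\Pic(X)$ as some element of $\Aut(\Sigma)$ does.
\end{lem}

\begin{proof}
For a nontrivial line bundle $\cL$, the space $H^0(\cL)$ has a basis indexed by invariant effective divisors. Its quotient by all products of sections of two nontrivial line bundles has a basis indexed by the rays $x$ with $\O(D_x)\simeq\cL$. The dimension of this quotient is preserved by $g$. So there is a permutation $w$ of the rays with $g^*[D_x]=[D_{wx}]$.

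The permutation $w$ preserves the kernel $M$ of $\bigoplus\Z D_x\to\Pic(X)$, so it is induced by a lattice automorphism. If $A$ is an invariant ample divisor, then $wA$ is ample, and its polytope is the image of the polytope of $A$. Both polytopes have normal fan $\Sigma$. Hence $w\in\Aut(\Sigma)$.
\end{proof}

\begin{cor}\label{cor:forms}
If $X$ has a symmetric full (strong) exceptional collection of line bundles, then every form of $X$ has a full (strong) exceptional collection of vector bundles.
\end{cor}

\begin{proof}
The automorphism group scheme of $X$ is smooth \cite{De}. So a form becomes isomorphic to $X$ over a finite Galois extension $L$. The resulting Galois action on $X_L$ preserves the collection by Lemma~\ref{lem:pic}, and Theorem~\ref{thm:descent} applies.
\end{proof}

\subsection{Products, bundles and Picard rank three}
The primitive relations of a product are those of its factors. So each window of a product consists of the exterior products of members of the corresponding windows of the factors. By the K\"unneth formula, it is a full strong exceptional collection if those are.

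\begin{lem}\label{lem:bundle}
A toric fiber bundle $\varphi\colon X\to\PP^m$ with good fiber $F$ is good.
\end{lem}

A point is good, so this includes $X=\PP^m$.

\begin{proof}
The primitive collections of $X$ are those of $F$, with the same relations, and the set $P_0$ of the remaining $m+1$ rays, whose focus consists of rays of $F$. Let $I$ be forbidden, and put $I'=I\setminus P_0$. If $I'$ is empty, then $I=P_0$ and $(*)$ holds for $I$. Otherwise $\Sigma_I$ is the join of $\Sigma_{I'}$ with another complex, so $I'$ is forbidden, and we use $(*)$ for $F$.

Each $D_x$ with $x\in P_0$ has class $\varphi^*\O(1)$. By Lemma~\ref{lem:koszul} with $\delta=\deg_{P_0}$, the category $\langle\sE(X)\rangle$ contains every $\cL$ with $\cL|_F\in\sE(F)$. If $A$ is right orthogonal to these, then $R\varphi_*(\cL^{-1}\otimes A)=0$ for each of them. Over a standard affine chart $U$ we have $X_U\simeq F\times U$. There $A$ is right orthogonal to the pullback of $\sE(F)$, hence to the pullback of $\Db(F)$. So $A=0$.
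\end{proof}

\begin{lem}\label{lem:pentagon}
Suppose that $X$ has rays $t,u,y,z_1,\dots,z_p,v_1,\dots,v_q$ and primitive relations
\[
t+u=y,\quad t+\textstyle\sum z_i=0,\quad y+\sum z_i=u,\quad u+\sum v_j=w,\quad y+\sum v_j=w+t,
\]
where $w$ is a nonnegative combination of $t$ and the $z_i$. Then $X$ is good.
\end{lem}

\begin{proof}
Put $Z=\{z_i\}$ and $V=\{v_j\}$. The primitive collections are the unions of two neighbors in the cyclic sequence $V,\{y\},Z,\{t\},\{u\}$. A forbidden set $I$ and its complement are both unions of these. So $I$ is a primitive collection, the complement of one, or the set of all rays. Condition $(*)$ is clear if $I$ is primitive or contains $Z\cup\{t\}$. The remaining sets are $V\cup\{y\}\cup Z$, $V\cup\{u,y\}$ and $V\cup\{t,u\}$. For these take $P=Z\cup\{y\}$, $V\cup\{u\}$ and $\{t,u\}$, respectively.

Let $\alpha,\beta,\gamma$ be the degrees on the first, second and fourth relations. The other two degrees are $\beta-\alpha$ and $\gamma-\alpha$. Thus $\sE(X)$ is given by
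\[
\alpha\in\{0,1\},\qquad\alpha\le\beta\le p,\qquad\alpha\le\gamma\le q .
\]
We apply Lemma~\ref{lem:koszul} repeatedly to $\sT=\langle\sE(X)\rangle$. The $q+1$ divisors $D_{v_j}$, $D_u+D_y$ have no common point and have $(\alpha,\beta,\gamma)=(0,0,1)$. The $p+1$ divisors $D_{z_i}$, $D_t+D_y$ have no common point and have $(\alpha,\beta)=(0,1)$. So $\sT$ contains all line bundles with $\alpha=0$.

Now let $\alpha(\cL)=1$, and let $\mathcal K$ be the Koszul complex of the $D_{v_j}$ or of the $D_{z_i}$. It is exact along $D_y$, so $\mathcal K\otimes\cL\simeq\mathcal K\otimes\cL(D_y)$. The terms of the latter have $\alpha=0$, so it lies in $\sT$. Hence $\sT$ contains all line bundles with $\alpha=1$. Finally, the pair $D_t,D_u$ gives all values of $\alpha$.
\end{proof}

\section{Small dimension or large symmetry}\label{sec:examples}

By Corollary~\ref{cor:forms}, it suffices to find symmetric collections of line bundles on split varieties. Only Lemma~\ref{lem:blowup} will use other sheaves. Section~\ref{sec:cs} does not depend on the subsections before it, and we quote it in advance. In particular, it shows that $\dP_6$ is good.

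\subsection{Surfaces}
A \emph{$(-1)$-ray} is a ray equal to the sum of its two neighbors. Such rays correspond to $(-1)$-curves.

\begin{lem}\label{lem:hex}
Suppose that a toric surface $X$ has a $(-1)$-ray, and that every $(-1)$-ray is adjacent to a ray in its own $\Aut(\Sigma)$-orbit. Then $X=\dP_6$.
\end{lem}

\begin{proof}
Take adjacent $(-1)$-rays $u$ and $v=gu$, and put $w=u-v$. Then $w,u,v,-w$ are consecutive rays. If $gv=-w$, then $g$ shifts the cyclic order by one step. So all rays are $(-1)$-rays, and they are $\pm u,\pm v,\pm w$.

Otherwise $g$ exchanges $u$ and $v$. Let $H$ be the open half-plane bounded by $\R w$ that does not contain them. If $H$ contained a single ray, it would be $-u-v$, which does not form a basis with $w$. So the rays in $H$ form a reducible fiber of a ruling, and one of them, $z$, is a $(-1)$-ray. It has an adjacent $(-1)$-ray $z'$.

If $z'\in H$, the outer neighbors of $z,z'$ are opposite, so they are $\pm w$. Then $z=au+bv$ and $z'=gz=bu+av$ with $a^2-b^2=\pm1$, so $\{z,z'\}=\{-u,-v\}$. If $z'\notin H$, then $w$ and $-w=gw$ are both $(-1)$-rays, and their neighbors in $H$ are $-v$ and $-u$. One of these is $z$, and its other neighbor $z-z'$ is the other one. In both cases the rays are $\pm u,\pm v,\pm w$.
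\end{proof}

\begin{prop}\label{prop:surface}
Every split toric surface has a symmetric full exceptional collection of line bundles beginning with $\O$.
\end{prop}

\begin{proof}
A surface without $(-1)$-rays is $\PP^2$ or a Hirzebruch surface, and is good by Lemma~\ref{lem:bundle}. The surface $\dP_6$ is also good. On any other surface, Lemma~\ref{lem:hex} gives an $\Aut(\Sigma)$-orbit of disjoint $(-1)$-curves $C_1,\dots,C_r$. Let $b\colon X\to Y$ contract them. Then $\Aut(\Sigma)$ preserves the fan of $Y$. By induction, $Y$ has a collection $(\O,\cL_2,\dots,\cL_s)$ as in the statement. Consider the symmetric sequence
\[
\bigl(\O,\ \O(C_1),\dots,\O(C_r),\ b^*\cL_2,\dots,b^*\cL_s\bigr).
\]
By Orlov's formula \cite{Or,BeS}, the sheaves $\O_{C_i}(-1)$ followed by $\O,b^*\cL_2,\dots,b^*\cL_s$ form a full exceptional collection. Since $\O(C_i)/\O=\O_{C_i}(-1)$, our sequence generates, and $\Ext^*(b^*\cL_j,\O(C_i))=0$. Also $H^*(\O(C_j-C_i))=H^*(\O(-C_i))=0$ for $i\ne j$. So it is exceptional.
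\end{proof}

\subsection{Toric Fano 3-folds}

\begin{prop}\label{prop:3fold}
Every split toric Fano variety of dimension at most three is good.
\end{prop}

\begin{proof}
By the classification \cite{Ba82,WW}, reproduced for 3-folds in \cite[Table 1]{BDM}, all but four of them are toric bundles over a projective space of positive dimension. The fibers are Fano by adjunction, so Lemma~\ref{lem:bundle} applies inductively. The exceptions are $\dP_6$ and three varieties as in Lemma~\ref{lem:pentagon}. These are $\dP_7$, with $p=q=1$ and $w=0$, and the 3-folds numbered 11 and 12, with $(p,q)=(1,2)$ and $w\in\{t,0\}$.
\end{proof}

\subsection{Toric Fano 4-folds}
Batyrev \cite{Ba99} and Sato \cite{Sato} list the 124 toric Fano 4-folds by their primitive relations. Using their letters for the types, the list divides as follows:
\begin{enumerate}
\item[(a)] 93 toric bundles over projective spaces: $\PP^4$, the 41 varieties of types $B,C,D,L$, the 39 of types $H,K,Q,U$, and twelve of the fifteen of type $I$;
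\item[(b)] six varieties as in Lemma~\ref{lem:pentagon}, with $(p,q)=(1,3)$, $w\in\{0,t,2t\}$ (type $E$) or $(p,q)=(2,2)$, $w\in\{0,t,z_1\}$ (type $G$);
\item[(c)] the three products of two surfaces from $\{\dP_6,\dP_7\}$, and the variety $V_4$ of Section~\ref{sec:cs};
\item[(d)] the variety $\widetilde V_4$ of Section~\ref{sec:cs}, ten flips (Table~\ref{tab:flips}) and ten blow-ups (Table~\ref{tab:blowups}).
\end{enumerate}

\begin{prop}\label{prop:103}
On each of the 103 varieties in \textup{(a)}, \textup{(b)} and \textup{(c)}, one of the two windows is a full strong exceptional collection.
\end{prop}

\begin{proof}
For (a), use Lemma~\ref{lem:bundle} and Proposition~\ref{prop:3fold}. For (b), use Lemma~\ref{lem:pentagon}. For (c), use the K\"unneth formula and Proposition~\ref{prop:Vn}.
\end{proof}

This already exceeds the count in \cite{BDM}. We treat (d) as well, so that each of the particular 43 varieties listed there is covered.

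Let $F$ be a toric Fano 3-fold and $\{x_1,x_2,x_3\}$ a maximal cone of its fan. Let $Y\to\PP^1$ be the toric bundle with fiber $F$ whose additional primitive relation is $y_1+y_2=x_1+x_2+x_3$. The \emph{flip} $X$ of $Y$ is obtained by replacing the two cones $\{x_1,x_2,x_3,y_i\}$ with the three cones $\{x_i,x_j,y_1,y_2\}$. We assume that $X$ is projective, and identify $\Pic(X)$ with $\Pic(Y)$. Put $\mathcal H=\O(D_{y_1})\simeq\O(D_{y_2})$.

\begin{table}[ht]
\begin{tabular}{ll}
\toprule
Type & Rays of $F$ other than $x_1,x_2,x_3$\\
\midrule
$G$ & $-x_3,\ -x_1-x_2$\\
$G$ & $-x_3,\ x_3-x_1-x_2$\\
$J$ & $-x_3,\ -x_1-x_2,\ x_3-x_1-x_2$\\
$M$ & $-x_1,\ -x_2,\ -x_3$\\
$M$ (three) & $-x_1,\ -x_1-x_2,\ z$\\
$R$ (three) & $-x_1,\ -x_2,\ -x_1-x_2,\ z$\\
\bottomrule
\end{tabular}
\medskip
\caption{Ten flips. Here $z$ is $-x_3$, $-x_1-x_3$ or $-x_1-x_2-x_3$.}\label{tab:flips}
\end{table}

\begin{lem}\label{lem:flip}
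The set $\sE(Y)\cup\{\mathcal H^2\}$ is a full exceptional collection on $X$.
\end{lem}

\begin{proof}
Put $d=\deg_{\{y_1,y_2\}}$. We claim that a line bundle with $-1\le d\le2$ has the same cohomology on $X$ and on $Y$. A set $I$ occurring for it in \eqref{eq:coh} cannot meet the five rays $x_i,y_j$ in exactly $\{y_1,y_2\}$, which would force $d\le-2$. Nor can it meet them in exactly $\{x_1,x_2,x_3\}$, which would force $d\geq3$. For any other $I$, the parts of the two complexes $\Sigma_I$ in the modified region are equal or both contractible. They are attached to the common remainder along the same subcomplex, and the claim follows.

The variety $Y$ is good and $d\in\{0,1\}$ on $\sE(Y)$. So $\sE(Y)$ is exceptional on $X$. A member $\cL\ne\O,\mathcal H$ restricts to a nontrivial member of $\sE(F)$. Hence $\cL^{-1}\otimes\mathcal H^j$ has no cohomology on the fibers of $Y$, and so none on $X$ for $j=0,1,2$. The claim also gives $H^*(X,\mathcal H^{-1})=0$. The Koszul resolution of the plane $S=D_{y_1}\cap D_{y_2}\subset X$ then gives $H^*(X,\mathcal H^{-2})=0$. Thus the collection is exceptional when $\O,\mathcal H,\mathcal H^2$ are placed first.

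Let $p\colon\widetilde X\to X$ be the blow-up of $S$, with exceptional divisor $D$, and let $q\colon\widetilde X\to Y$ be its other contraction. We have $q^*\cL=p^*\cL\otimes\O(-d(\cL)D)$. So the functor $Rp_*(Lq^*(-)\otimes\O(D))$ sends $\cL$ to $\cL$ when $d(\cL)\in\{0,1\}$. Our collection therefore generates the image of this functor, which contains the structure sheaves of all closed points outside $S$.

It follows that an object $A$ in the right orthogonal is supported on $S$. On the union of the three new charts, which is a neighborhood of $S$, every line bundle is a power of $\mathcal H$, and $\O(D_{x_i})\simeq\mathcal H^{-1}$. Since $A$ is right orthogonal to $\O,\mathcal H,\mathcal H^2$, the Koszul complex of $D_{x_1},D_{x_2},D_{x_3}$ shows that it is right orthogonal to every line bundle. So $A=0$.
\end{proof}

Next let $Y$ be a good toric Fano 4-fold. Let $\tau_1,\dots,\tau_s$ be cones of the same dimension $l\ge2$, no two of which share a ray. Let $b\colon X\to Y$ be the iterated blow-up of the corresponding orbit closures $Y_j$, which are transversal. The new rays $y_j$ satisfy the primitive relations
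\begin{equation}\label{eq:new}
\sum_{x\in\tau_j}x=y_j,\qquad j=1,\dots,s .
\end{equation}

\begin{table}[ht]
\small
\begin{tabular}{lll}
\toprule
Type & $Y$, or its primitive relations & $y_1,\dots,y_s$\\
\midrule
$G$ & $\PP^2\times\PP^2$ & $a_1+a_2+b_3$\\
$J$ & $\PP^2\times\PP^2$ & $a_1+a_2+b_3,\ a_3+b_1+b_2$\\
\midrule
$Z$ & $\PP^2\times\PP^2$ & $a_1+b_1,\ a_2+b_2$\\
$W$ & $\PP^2\times\PP^2$ & $a_1+b_1,\ a_2+b_2,\ a_3+b_3$\\
$Z$ & $a_1+a_2+a_3=0,\ b_1+b_2+b_3=a_3$ & $a_1+b_1,\ a_2+b_2$\\
\midrule
No.~108 & $a_1+a_2+a_3=0,\ b_1+b_2=0,\ c_1+c_2=0$ & $a_1+b_1,\ a_2+c_1$\\
$I$ (three) & $a_1+a_2+a_3=b_1,\ b_1+b_2\in\{0,c_1,c_2\},\ c_1+c_2=0$ & $a_1+c_1$\\
$M$ & the blow-up of $\PP^2\times\PP^2$ with new ray $c=a_1+b_1$ & $c+b_2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Ten blow-ups. On $\PP^2\times\PP^2$, $a_1+a_2+a_3=0=b_1+b_2+b_3$. Each $Y$ belongs to (a) or (b).}\label{tab:blowups}
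\end{table}

\begin{lem}\label{lem:blowup}
If the automorphisms of the fan of $X$ permute the relations \eqref{eq:new}, then every form of $X$ has a full exceptional collection of sheaves.
\end{lem}

\begin{proof}
For $J\subseteq\{1,\dots,s\}$ put $Y_J=\bigcap_{j\in J}Y_j$ and $D_J=\bigcap_{j\in J}D_{y_j}$, with $Y_\varnothing=Y$ and $D_\varnothing=X$. Choose a full exceptional collection of line bundles on each nonempty $Y_J$. Orlov's formula, applied repeatedly as in \cite[\S2]{CT}, says that the sheaves
\[
(b|_{D_J})^*\cL\otimes\O\Bigl(\sum_{j\in J}i_jD_{y_j}\Bigr),\qquad 0<i_j<l,
\]
with $\cL$ in the collection on $Y_J$, form a full exceptional collection on $X$.

Split the given form by a finite Galois extension with group $G$. By hypothesis, the automorphisms of the fan of $X$ preserve the fan of $Y$. By Lemma~\ref{lem:pic}, $G$ fixes the class $b^*\omega_Y^{-1}$. So $G$ acts on $Y$ and permutes the $Y_j$. Each nonempty $Y_J$ is $Y$ or has dimension at most two, so it has a symmetric collection. Choose one for a single $J$ in each $G$-orbit, and transport it by $G$; this is well defined by Lemma~\ref{lem:pic}. The resulting collection on $X$ is $G$-stable, and Theorem~\ref{thm:descent} applies.
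\end{proof}

\begin{prop}\label{prop:21}
Every form of a variety in \textup{(d)} has a full exceptional collection of sheaves.
\end{prop}

\begin{proof}
For $\widetilde V_4$, see Proposition~\ref{prop:tildeV}.

For Table~\ref{tab:flips}, it suffices to show that $\Aut(\Sigma)$ preserves $\{y_1,y_2\}$. It then preserves $\mathcal H$ and the fan of $Y$, so the collection of Lemma~\ref{lem:flip} is symmetric. In types $M$ and $R$, no other two rays have linearly equivalent divisors. In the first three rows, the only other such pair is $\{x_1,x_2\}$. An automorphism exchanging the two pairs would send $cx_3-x_1-x_2$ to $-(c+1)x_3-x_1-x_2$. The first vector is a ray for some $c\in\{0,1\}$, and the second is not.

For Table~\ref{tab:blowups}, we characterize the relations \eqref{eq:new} among the primitive relations of $X$, so that Lemma~\ref{lem:blowup} applies. In the first group of rows, they are those of the shape $x+x'+x''=y$. In the second group, they are those with $|P|=2$. In the third group, exactly one primitive collection has a focus with two elements. It is $\{y_1,y_2,a_3\}$ for No.~108 and $\{y_1,a_2,a_3\}$ otherwise. The relations \eqref{eq:new} are those of the shape $x+x'=y$ with $y$ in this collection.
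\end{proof}

\subsection{Centrally symmetric toric Fano varieties}\label{sec:cs}
Let $n=2m$, let $e_1,\dots,e_n$ be a lattice basis, and put $e_0=-e_1-\dots-e_n$. The generalized del Pezzo variety $V_n$ has rays $\pm e_0,\dots,\pm e_n$. Its cones are $\{e_i\}_{i\in A}\cup\{-e_i\}_{i\in B}$, where $A$ and $B$ are disjoint and have at most $m$ elements each \cite{VK}. So its primitive relations are
\[
e_i+(-e_i)=0,\qquad\sum_{i\in S}e_i=\sum_{i\notin S}(-e_i),\qquad\sum_{i\in S}(-e_i)=\sum_{i\notin S}e_i\qquad(|S|=m+1).
\]

\begin{prop}\label{prop:Vn}
The variety $V_n$ satisfies $(*)$, and its centered window is full.
\end{prop}

For $V_2=\dP_6$ the two windows coincide, so $\dP_6$ is good.

\begin{proof}
If a forbidden set contains a pair $\pm e_i$, take that pair in $(*)$. Otherwise all its rays have the same sign, because any two sets $S$ meet. Then any primitive collection in it has a focus of the opposite sign.

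Let $D_i$ and $\overline D_i$ be the divisors of $e_i$ and $-e_i$. For the class of $\sum(a_iD_i+b_i\overline D_i)$, the numbers
\[
d_i=a_i+b_i,\qquad a=\sum a_i,\qquad b=\sum b_i
\]
are well defined. By Lemma~\ref{lem:koszul}, applied to each pair $D_i,\overline D_i$ in turn, it suffices to generate the line bundles $\cL$ with all $d_i\in\{0,1\}$. For such an $\cL$ put $J=\{i\mid d_i=1\}$, so that $a+b=|J|$. Its remaining degrees are $|J\cap S|-b$ and $|J\cap S|-a$.

Call $\cL$ \emph{balanced} if $a,b\le m/2$ or $a,b>m/2$. The inequalities
\[
\max(-b,\,a-m)\le|J\cap S|-b\le\min(a,\,m+1-b),
\]
and the same with $a$ and $b$ exchanged, show that balanced bundles lie in the centered window.

If $\cL$ is not balanced, we may assume by symmetry that $a>m/2\ge b$. We induct on $a-b$. If $|J|\le m$, choose $S$ disjoint from $J$. Then $\cL$ is generated by the $\cL(\overline D_T)$ with $\varnothing\ne T\subseteq S$, which have the same $a$ and larger $b$. If $|J|>m$, choose $S\subseteq J$. Then $\cL$ is generated by the $\cL(-D_T)$ with $\varnothing\ne T\subseteq S$, which have the same $b$ and smaller $a$. Each new bundle has all $d_i\in\{0,1\}$. It is either balanced, or satisfies $a>m/2\ge b$ with a smaller value of $a-b$.
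\end{proof}

\begin{cor}\label{cor:cs}
On a split centrally symmetric toric Fano variety, the centered window is a symmetric full strong exceptional collection.
\end{cor}

\begin{proof}
Such a variety is a product of copies of $\PP^1$ and of varieties $V_n$ \cite{VK}. On $\PP^1$ the centered window is $\{\O,\O(1)\}$.
\end{proof}

The same argument handles the one 4-fold left over. The variety $\widetilde V_4$ has the rays of $V_4$ except $-e_0$. For $\{i,j,r,s\}=\{1,2,3,4\}$, its primitive relations are
\[
e_i+(-e_i)=0,\qquad e_0+e_i+e_j=(-e_r)+(-e_s),\qquad(-e_i)+(-e_j)+(-e_r)=e_0+e_s .
\]

\begin{prop}\label{prop:tildeV}
The variety $\widetilde V_4$ satisfies $(*)$, and its centered window is full.
\end{prop}

\begin{proof}
Condition $(*)$ follows as before, since a pair and a triple in $\{1,2,3,4\}$ meet. Define $d_1,\dots,d_4$ and $a$ as before, reduce to $d_i\in\{0,1\}$, and put $b=|J|-a$. Twisting by $D_i$, $\overline D_i$ ($i\ge1$) or $D_0$ adds $(1,0)$, $(0,1)$ or $(1,-1)$ to $(a,b)$, respectively. The degrees on the triples are $d_i+d_j-b$ and $d_i+d_j+d_r-a$. They lie in $[-1,1]$ if $a,b\le1$, and also if $a\ge2$ and $b\ge1$.

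Two regions remain. If $a\ge2$ and $b\le0$, use the Koszul complex that adds three $\overline D_i$ with $i\notin J$ when $|J|\le1$, and the one that subtracts $D_0,D_i,D_j$ with $i,j\in J$ when $|J|\ge2$. If $a\le1$ and $b\ge2$, add $D_0,D_i,D_j$ with $i,j\notin J$ when $|J|\le2$, and subtract three $\overline D_i$ with $i\in J$ when $|J|\ge3$. Each new bundle lies in the window, or in the same region with smaller $|a-b|$.
\end{proof}

\subsection{Weyl fans of type $A$}
Let $X=X(A_n)$, so that $M=\{p\in\Z^{n+1}\mid\sum p_i=0\}$ and $\Sigma$ is the fan of Weyl chambers. An automorphism of $\Sigma$ permutes the primitive normals to the walls, which are the roots. So it is a permutation of the coordinates, possibly composed with $-1$.

A lattice polytope $Q\subset M_\R$ is \emph{nef} if $\Sigma$ refines its normal fan, or equivalently if its edges are parallel to roots. It defines a line bundle $\O(Q)$, whose sections over the chart of a cone $\sigma$ have basis $M\cap(Q+\sigma^\vee)$. Every nef line bundle arises in this way. By \cite[Theorem III.6]{ABKW}, formula \eqref{eq:coh} can be rewritten as
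\begin{equation}\label{eq:diff}
\Ext^i(\O(Q'),\O(Q))=\bigoplus_{m\in M}\widetilde H^{i-1}\bigl(Q'\setminus(Q-m),k\bigr).
\end{equation}
The rewriting is by homotopy equivalences, so it is valid over any field.

A hyperplane $p_i=c$ with $c\in\Z$ cuts a nef polytope into nef polytopes. Indeed, the new vertices are lattice points because roots have coordinates $0,\pm1$. The new edges are parallel to roots because $p_i=0$ meets a plane spanned by two roots in a subspace spanned by roots.

A \emph{cell} is a nonempty set $M_\R\cap(c+[0,1]^{n+1})$ with $c\in\Z^{n+1}$. A \emph{Schubert polytope} is a nonempty set $C\cap(v+\sigma^\vee)$, where $C$ is a cell, $v\in M$ and $\sigma\in\Sigma$. It is nef, because on $C$ the cone $v+\sigma^\vee$ agrees with a translate of a large ample polytope. There are finitely many Schubert polytopes up to translation by $M$, and $\Aut(\Sigma)$ permutes them.

\begin{prop}\label{prop:An}
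The line bundles of Schubert polytopes form a symmetric full strong exceptional collection on $X(A_n)$.
\end{prop}

\begin{proof}
\emph{Exceptionality.} Let $Q=C\cap(v+\sigma^\vee)$ and $Q'$ be Schubert polytopes. We show that $Q'\setminus Q$ is empty or star-shaped. The higher Ext groups then vanish by \eqref{eq:diff}, and we order by degree as in Lemma~\ref{lem:vanish}.

Suppose that $Q'\not\subseteq C$. Then some inequality defining $C$, say $p_i\ge c$, fails at a point of $Q'$. Since $Q'$ lies in a cell, $p_i\le c$ on $Q'$, and so $p_i<c$ on its relative interior. Thus $Q'\setminus Q$ contains the relative interior of $Q'$ and is star-shaped about any point of it.

Suppose that $Q'\subseteq C$. Then $Q'\setminus Q$ is the union, over the rays $x$ of $\sigma$, of the convex sets $\{p\in Q'\mid\langle p-v,x\rangle<0\}$. Since $Q'$ is nef, one vertex of $Q'$ minimizes all these $x$ at once. It lies in each of the sets that is nonempty.

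\emph{Fullness.} Write $k_Q$ for the constant sheaf on $Q$, viewed as a sheaf on $M_\R$. Take a bounded exact complex of finite sums of such sheaves, with each $Q$ nef and with differentials made of scalar multiples of restriction maps. Replacing $k_Q$ by $\O(Q)$ and reversing the arrows gives an exact complex on $X$. To see this, fix $m\in M$ and $\tau\in\Sigma$. On the convex set $m-\tau^\vee$, the sheaf $k_Q$ has no higher cohomology, and its space of sections is $k$ or $0$ according as $m\in Q+\tau^\vee$ or not. So the complex of sections is exact. Its dual is the weight $m$ part of the complex of line bundles over the chart of $\tau$.

If $p_i=c$ cuts $Q$ into $Q_+$ and $Q_-$, the sequence
\[
0\to k_Q\to k_{Q_+}\oplus k_{Q_-}\to k_{Q_+\cap Q_-}\to0
\]
is exact. So every nef line bundle is generated by the $\O(Q)$ with $Q$ contained in a cell.

Now let $Q$ be a nef polytope in a cell $C$. Each $Q_\sigma=C\cap(Q+\sigma^\vee)$ is a Schubert polytope. Consider the truncated Brianchon--Gram complex
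\[
0\to k_C\to\bigoplus_{\dim\sigma=1}k_{Q_\sigma}\to\dots\to\bigoplus_{\dim\sigma=n}k_{Q_\sigma}\to k_Q\to0 .
\]
Its signs are those of the simplicial coboundary of $\Sigma$, and the last map evaluates on the fundamental class of the sphere. It remains to show that it is exact at each $p\in C$.

The function $\phi(u)=\min_{q\in Q}\langle q-p,u\rangle$ is concave, and is linear on the cones of $\Sigma$. Let $I$ be the set of rays with $\phi\le0$. Then $p\in Q_\sigma$ exactly when all rays of $\sigma$ lie in $I$. So, apart from its last term, the stalk at $p$ is the augmented cochain complex of $\Sigma_I$. If $p\in Q$, then $\Sigma_I$ is the whole sphere, and the last term cancels its top cohomology. If $p\notin Q$, then $\{\phi>0\}$ is nonempty and convex, and it deformation retracts onto the complex spanned by the rays outside $I$. By Alexander duality, $\Sigma_I$ is acyclic.
\end{proof}

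Together with Corollary~\ref{cor:forms}, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
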